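# Integrable discretizations of the short pulse equation with arbitrary order of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct integrable semi-discrete and full-discrete analogues of the periodic short pulse equation, with any number of components, whose orders of accuracy $p$ in space and $2m$ in time can be chosen freely. The construction uses polynomial Lax matrices, built from the transfer matrices of the initial curve by a Pfaffian formula. The discrete equations are solvable for all time, and they converge with the stated orders for every rectifiable initial curve, including curves with corners and loops. No relation between the mesh size and the time step is required. On a fixed mesh the error decays faster than exponentially in $p$ and $m$, and the error due to time stepping grows at most linearly in time. The discretizations of Feng, Maruno and Ohta are the one-component case $p=m=1$.

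## 1. Introduction

The short pulse (SP) equation
$$u_{xt}=u+\tfrac16(u^3)_{xx} \tag{1.1}$$
was introduced by Schäfer and Wayne to describe optical pulses that are only a few cycles long [1]. It has a Lax pair, and a hodograph transformation links it to the sine-Gordon equation [2, 3]. We treat it together with its vector extension [4, 5]
$$u_{xt}=u+\tfrac12\left(|u|^2u_x\right)_x,\qquad u\in\mathbb R^n. \tag{1.2}$$
The cases $n=1,2,4$ are the SP, complex SP and coupled complex SP equations.

Feng, Maruno and Ohta [6] found integrable semi-discrete and full-discrete analogues of (1.1), and used the former as a self-adaptive moving mesh scheme. Later work supplied a geometric interpretation [7], Lax pairs [8], multi-component versions [9] and periodic boundary conditions [10]. Recently Hori et al. [11] obtained an integrable full discretization of the multi-component equation. Non-integrable moving mesh schemes were proposed in [12]. In these papers accuracy is assessed by continuous limits and numerical examples. To our knowledge, no integrable discretization of (1.2) with adjustable order has been given, nor an error estimate for the periodic initial value problem.

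Several related results are known for other equations. Bobenko, Matthes and Suris proved convergence of Hirota's discrete sine-Gordon equation for the Goursat problem [13]. Schiff used loop groups to discretize the KdV equation and observed that the method extends to higher order [14]. Suris proposed raising the order by composing integrable maps [15]. For the Benjamin–Ono and Calogero–Moser equations, explicit solution formulas lead to spectrally accurate schemes and to convergence for rough data [16, 17].

In this paper we construct, for all $n,p,m\ge1$, an integrable full discretization of (1.2) with mesh size $h$ and time step $\tau$. We prove that its error at the mesh points at time $t$ is at most
$$C\,e^{Ct}\left(\frac{Ch}{p}\right)^{p}+C\,t\,\frac{(C\tau)^{2m}}{(2m)!}.$$
The constant $C$ depends only on $n$, the period and the length of the initial curve. Here *integrable* means that the equations have a Lax pair, belong to a family of commuting flows, and are solved by a factorization problem.

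The reason for the high order is that the motion of one point of the curve obeys a closed ordinary differential equation for a power series in the spectral parameter. The lattice obeys exactly the same equation, so the whole spatial error comes from the initial data. The factorization method we use is classical [18, 19], and its use for time discretization follows [20]. Polynomial approximation of transfer matrices is familiar from fast nonlinear Fourier transforms [21], and describing a rough curve by iterated integrals is the basic idea of [22].

Section 2 derives the closed equation and its stability. Section 3 constructs the semi-discrete equations and proves their convergence. Section 4 does the same for the full-discrete equations, and Section 5 contains concluding remarks.

## 2. Lax pair and monodromy matrix of the short pulse equation

Let $\Gamma_0,\dots,\Gamma_{n+1}$ be anticommuting Hermitian matrices with $\Gamma_a^2=1$, and put
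$$e_a=\mathrm i\,\Gamma_{n+1}\Gamma_a\quad(0\le a\le n),\qquad J=e_0 .$$
The $e_a$ are also anticommuting Hermitian matrices with square $1$. We call their real linear combinations *vectors*. The operator norm $|\cdot|$ of a vector is its Euclidean length. We identify $u$ with $\sum_{a=1}^n u^{(a)}e_a$, so that $uJ=-Ju$.

Equation (1.2) reads $\partial_x(\partial_t-\frac12|u|^2\partial_x)u=u$. We make the hodograph transformation to variables $(y,s)$, where $s=t$ and $y$ is constant along $dx/dt=-\frac12|u|^2$. The curve $\gamma=xJ+u$ then satisfies
$$\gamma_{ys}=x_y\,u-(u\cdot u_y)J,\qquad x_s=-\tfrac12|u|^2. \tag{2.1}$$
Smooth solutions of (2.1) give solutions of (1.2) where $x_y>0$. The system (2.1) also describes loops and continues solutions past wave breaking.

Throughout, the initial curve is Lipschitz and satisfies
$$|\gamma_y|=1\ \text{a.e.},\qquad \gamma(y+Y)=\gamma(y)+XJ,\qquad X>0,\qquad \int_0^Y u\,x_y\,dy=0. \tag{2.2}$$
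Thus $X$ is the period in $x$ and $Y\ge X$ is the length of one period. The last condition is necessary, as one sees by integrating (2.1) over a period.

This condition fixes the constant of integration in $u$, so $u$ is a polynomial function of $\gamma_y$. Hence (2.1) is an ordinary differential equation for $\gamma_y\in L^\infty$. It preserves $\int_0^Y\gamma_y\,dy$ and, pointwise, $|\gamma_y|$. It therefore has a unique solution for all $s$, and (2.2) persists.

The first equation of (2.1) is the compatibility condition of
$$\Psi_y=\lambda\gamma_y\Psi,\qquad \Psi_s=V\Psi,\qquad V=\frac{J}{4\lambda}+\frac12uJ. \tag{2.3}$$
Let $E(y'',y')$ be the transfer matrix of the $y$-equation from $y'$ to $y''$. It is unitary for imaginary $\lambda$. Writing $[\,\cdot\,]_j$ for the coefficient of $\lambda^j$, we have $|[E]_j|\le|y''-y'|^j/j!$. The monodromy matrix $M=E(y+Y,y)$ satisfies $M_s=[V,M]$.

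Let $\mathfrak g$ be the Lie algebra of series in $\lambda$ whose odd coefficients are vectors and whose even coefficients are real combinations of the $e_ae_b$ with $a<b$. Let $\mathfrak g_+$ be its part with positive powers, and let $\mathcal G=\exp\mathfrak g_+$ be the corresponding group of formal power series. A solution of a linear differential equation with coefficient in $\mathfrak g_+$ and initial value $1$ stays in $\mathcal G$. In particular $E\in\mathcal G$. Every $g\in\mathcal G$ satisfies $g^\dagger g=1$, where $g^\dagger=\sum_j(-\lambda)^j[g]_j^*$.

We fix the constants
$$\nu=\left\lfloor\frac{n+2}{2}\right\rfloor,\qquad \kappa=23\nu^2,\qquad \Lambda=\kappa Y,\qquad r=\frac{X}{9\Lambda^2}, \tag{2.4}$$
and note that $\Lambda r\le\frac19$. We work in the Banach algebra of matrix Laurent series with the norm $\|Z\|=\sum_j|[Z]_j|\,r^j$. A power series $Z$ with $[Z]_0=1$ is said to have *size* $a$ if $|[Z]_j|\le a^j$ for all $j$. Sizes add under multiplication, and $\|Z\|\le(1-ar)^{-1}$ when $ar<1$.

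We call $M$ *admissible* if it has size $\Lambda$, if $[M]_1=XJ$, and if $M\in\rho\,\mathcal G$ for a real even scalar series $\rho$ with $\rho(0)=1$. The monodromy matrix is admissible for all $y$ and $s$.

For admissible $M$, the series $H=(M-1)/(X\lambda)$ satisfies
$$\|H-J\|\le\frac{\Lambda^2r}{X(1-\Lambda r)}\le\frac18 .$$
We may therefore define the *involution of $M$* by
$$N=\frac1{2\pi\mathrm i}\left(\oint_{|\zeta-1|=1/2}-\oint_{|\zeta+1|=1/2}\right)(\zeta-H)^{-1}d\zeta. \tag{2.5}$$
On both circles $\|(\zeta-J)^{-1}\|\le2$ and $\|(\zeta-H)^{-1}\|\le\frac83$. For two admissible matrices $M$ and $M'$, the resolvent identity gives
$$\|N-J\|\le1,\qquad \|N-N'\|\le\frac{8}{Xr}\,\|M-M'\|. \tag{2.6}$$

The series $N$ is the only formal power series with $[N]_0=J$, $N^2=1$ and $NM=MN$. Indeed, the lowest coefficient of the difference of two such series would both commute and anticommute with $J$. Consequently $N$ is unchanged when $M$ is multiplied by a scalar series $\rho$, and it is conjugated when $M$ is conjugated by a power series $1+O(\lambda)$.

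Moreover $N/\lambda\in\mathfrak g$. To see this, suppose that $\log M$ commutes with $J$ up to order $\lambda^j$, and let $Q$ be the part of $[\log M]_{j+1}$ that anticommutes with $J$. Replacing $M$ by $g^{-1}Mg$ with $g=\exp(-\lambda^jJQ/2X)\in\mathcal G$ removes $Q$. By induction there is $\chi\in\mathcal G$ such that $\chi^{-1}M\chi$ commutes with $J$. Then $N=\chi J\chi^{-1}$ by uniqueness, and the claim follows.

The first-order terms of $N^2=1$ and $NH=HN$ give
$$[N]_1=\frac1{2X}\bigl([M]_2-J[M]_2J\bigr). \tag{2.7}$$
For the monodromy matrix based at $y$, an integration by parts shows that the part of $[M]_2$ anticommuting with $J$ is $-2\int_y^{y+Y}(u-u(y))\,dx\;J$. By (2.2), this means that $[N]_1=2u(y)J$.

It follows from $M_s=[V,M]$ and (2.5) that $N_s=[V,N]$. The coefficient of $\lambda$ in this equation gives $2u_sJ=\frac14[J,[N]_2]$. The coefficient of $\lambda^2$ in $N^2=1$ shows that the $J$-component of the vector $[N]_2$ is $2|u|^2$. So at each fixed $y$ we have the closed system
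$$N_s=\frac14\left[\frac J\lambda+[N]_1,\;N\right],\qquad \gamma_s=-\frac14[N]_2. \tag{2.8}$$

Take two solutions of (2.8) with $\|N-J\|\le1$ and $\|N'-J\|\le1$, and put $D=N-N'$. Since $\|V\|\le1/(2r)$ and $\|V-V'\|\le\|D\|/(4r)$, we have $\|D_s\|\le2\|D\|/r$. Hence $\|D(s)\|\le e^{2s/r}\|D(0)\|$. Also $|\gamma_s-\gamma'_s|\le\|D\|/(4r^2)$. If initially $x=x'$ and $2(u-u')J=[D]_1$, integration gives $|\gamma-\gamma'|\le e^{2s/r}\|D(0)\|/(2r)$. Together with (2.6), this proves the following.

**Proposition.** *Let $(N,\gamma)$ and $(N',\gamma')$ solve (2.8) with $\|N-J\|\le1$ and $\|N'-J\|\le1$. Suppose that at $s=0$ the series $N,N'$ are the involutions of admissible matrices $M,M'$, and that $[N]_1=2uJ$, $[N']_1=2u'J$ and $x=x'$. Then, for $s\ge0$,*
$$|\gamma(s)-\gamma'(s)|\le\frac{4e^{2s/r}}{Xr^2}\,\|M-M'\|. \tag{2.9}$$

## 3. Integrable semi-discretizations of arbitrary order and their convergence

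Fix integers $K,p\ge1$. Put $h=Y/K$ and $y_k=kh$, and let $E_k=E(y_{k+1},y_k)$ at $s=0$. We want to replace $E_k$ by a polynomial. For general $n$ a Taylor polynomial of $E_k$ is not a scalar multiple of an element of $\mathcal G$. We correct this with the outer exponential of a bivector, a classical parametrization of the spin group [23].

Products of an even number of distinct $\Gamma_a$ are orthonormal for the inner product $\langle Z,Z'\rangle=\operatorname{tr}(Z^*Z')/\operatorname{tr}1$. For a matrix $Z$, let $\alpha=\langle1,Z\rangle$ and $A_{ab}=\langle\Gamma_a\Gamma_b,Z\rangle$ for $a\ne b$, with $A_{aa}=0$. Define
$$\mathcal P(Z)=\sum_I\alpha^{\nu-|I|/2}\,\operatorname{Pf}(A_{ab})_{a,b\in I}\;\Gamma_I. \tag{3.1}$$
The sum runs over subsets $I\subset\{0,\dots,n+1\}$ of even cardinality, and $\Gamma_I$ is the product of the $\Gamma_a$, $a\in I$, in increasing order.

In terms of the bivector $A=\sum_{a<b}A_{ab}\Gamma_a\Gamma_b$, the right-hand side is $\sum_j\alpha^{\nu-j}A^{\wedge j}/j!$. It is therefore independent of the orthonormal basis $\Gamma_a$. If $\alpha$ and the $A_{ab}$ are real, we can choose the basis so that $A=\sum_{j=1}^\nu c_jB_j$, where the $B_j$ are products of disjoint pairs of basis elements. The $B_j$ commute, $B_j^2=-1$, and
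$$\mathcal P(Z)=\prod_{j=1}^\nu(\alpha+c_jB_j). \tag{3.2}$$
In this real case, (3.2) has three consequences.

1. If $Z$ is near $1$, then $\log\mathcal P(Z)$ is a real scalar plus a real bivector.
2. By Bessel's inequality, $|\mathcal P(Z)|^2=\prod_j(\alpha^2+c_j^2)\le|Z|^{2\nu}$.
3. If $Z=\exp\sum_j\phi_jB_j$ with small real $\phi_j$, then $\alpha=\prod_j\cos\phi_j$ and $c_j=\alpha\tan\phi_j$. Hence $\mathcal P(Z)=\alpha^{\nu-1}Z$.

We now choose the initial Lax matrices
$$L_k=\mathcal P\bigl(E_k^{[p]}\bigr),\qquad E_k^{[p]}=\sum_{j=0}^p\lambda^j[E_k]_j . \tag{3.3}$$
They are polynomials of degree at most $\nu p$.

For imaginary $\lambda$, the matrix $\lambda\gamma_y$ is a real bivector, so properties 1–3 apply to $E_k$ and properties 1 and 2 apply to $E_k^{[p]}$. The symmetry $\Gamma_{n+1}E_k(\lambda)\Gamma_{n+1}=E_k(-\lambda)$ is inherited by $L_k$. Together with property 1, it shows that $L_k\in\rho_k\mathcal G$ for a real even series $\rho_k$ with $\rho_k(0)=1$. Property 3 gives
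$$L_k=\widetilde E_k+O(\lambda^{p+1}),\qquad \widetilde E_k=\langle1,E_k\rangle^{\nu-1}E_k . \tag{3.4}$$
The scalar factor here is real, even and equal to $1$ at $\lambda=0$. In particular $[L_k]_1=\gamma(y_{k+1},0)-\gamma(y_k,0)$.

Next we derive a bound which is uniform in $p$ and which will hold for all time. Let $\lambda$ be imaginary with $|\lambda|\le R=(p+1)/(3\nu h)$. Since $E$ is unitary, the remainder of its Taylor series satisfies
$$|E_k-E_k^{[p]}|\le\frac{(h|\lambda|)^{p+1}}{(p+1)!}\le\left(\frac e{3\nu}\right)^{p+1}\le\frac1\nu .$$
Property 2 then gives $|L_k(\lambda)|\le(1+1/\nu)^\nu<e$.

Let $L$ be *any* polynomial of degree at most $\nu p$ in $\rho_k\mathcal G$. Then $L^\dagger L=\rho_k^2=L_k^\dagger L_k$, so $|L|<e$ on the same segment. Bernstein's lemma [24] states that a polynomial of degree at most $d$, bounded by $1$ on $[-1,1]$, is bounded at $\zeta\in\mathbb C$ by $|\zeta+\sqrt{\zeta^2-1}|^d$, where the branch has modulus at least $1$. This is at most $e^{d|\zeta|}$. Applying it to the matrix elements of $L$ between unit vectors, with $\zeta=\lambda/(\mathrm iR)$, we obtain
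$$|L(\lambda)|\le e\cdot\exp(3\nu^2h|\lambda|)\qquad(\lambda\in\mathbb C). \tag{3.5}$$
Cauchy's inequality on $|\lambda|=1/(3\nu^2h)$ gives $|[L]_j|\le e^2(3\nu^2h)^j$. Since $3e^2<23$, every such $L$ has size $\kappa h$.

We keep the $\rho_k$ fixed from now on. A *state* consists of a $K$-periodic sequence of polynomials $L_k\in\rho_k\mathcal G$ of degree at most $\nu p$, together with vectors $\gamma_k=x_kJ+u_k$, such that
$$[L_k]_1=\gamma_{k+1}-\gamma_k,\qquad \gamma_{k+K}=\gamma_k+XJ,\qquad [N_k]_1=2u_kJ. \tag{3.6}$$
Here $N_k$ is the involution of $M_k=L_{k+K-1}\cdots L_k$, which is admissible by the bound just proved. By uniqueness of the involution, $N_{k+1}L_k=L_kN_k$.

The initial state is given by (3.3), by $x_k=x(y_k,0)$, and by the last equation of (3.6), which defines $u_k$. The first equation of (3.6) then follows from the coefficient of $\lambda$ in $N_{k+1}L_k=L_kN_k$. For $p\ge2$, (2.7) and (3.4) show that $u_k=u(y_k,0)$.

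We now define a family of flows on states. Let $\theta$ be a real scalar series in odd negative powers of $\lambda$ with $\|\theta\|<\infty$. At each $k$ we solve
$$\dot N_k=-[(\theta N_k)_{>0},N_k],\qquad \dot\Phi_k=-(\theta N_k)_{>0}\Phi_k,\qquad \dot G_k=(\theta N_k)_{\le0}G_k, \tag{3.7}$$
with $\Phi_k=G_k=1$ at $s=0$. The dot is $d/ds$, and the subscripts indicate which powers of $\lambda$ are kept.

The first equation is a quadratic ordinary differential equation on the closed space of power series with $N/\lambda\in\mathfrak g$, so it has a local solution in that space. Then $\theta N_k\in\mathfrak g$ and $\Phi_k\in\mathcal G$, while $G_k^{\pm1}$ contain no positive powers. We have $N_k(s)=\Phi_kN_k(0)\Phi_k^{-1}$, and differentiating $\Phi_k^{-1}G_k$ gives
$$G_k=\Phi_k\exp\bigl(s\,\theta N_k(0)\bigr). \tag{3.8}$$
Define
$$L_k(s)=\Phi_{k+1}L_k(0)\Phi_k^{-1}=G_{k+1}L_k(0)G_k^{-1},\qquad \gamma_k(s)=\gamma_k(0)+[\Phi_k]_1. \tag{3.9}$$
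The two expressions for $L_k(s)$ agree by (3.8) and $N_{k+1}L_k=L_kN_k$. The first shows that $L_k(s)\in\rho_k\mathcal G$. The second shows that the degree stays at most $\nu p$.

Thus $M_k(s)=\Phi_kM_k(0)\Phi_k^{-1}$ is admissible, and its involution is $N_k(s)$. The conditions (3.6) follow from the coefficients of $\lambda$ in (3.9) and in $N_k(s)=\Phi_kN_k(0)\Phi_k^{-1}$. By (2.6), $\|N_k(s)\|\le2$. Hence the flow exists for all $s$, and
$$|\dot\gamma_k|=|[\theta N_k]_1|\le\frac{2\|\theta\|}{r}. \tag{3.10}$$

Let $F_\theta$ denote the time-one map, so that the time-$s$ map is $F_{s\theta}$. The factorization (3.8) is unique, because a series $1+O(\lambda)$ with no positive powers equals $1$. If $F_\theta$ is followed by $F_{\theta'}$, with factors $G',\Phi'$, then
$$G'G=\Phi'\,e^{\theta'\Phi N\Phi^{-1}}\,\Phi\,e^{\theta N}=\Phi'\Phi\,e^{(\theta+\theta')N}.$$
By uniqueness,
$$F_{\theta'}\circ F_\theta=F_{\theta+\theta'}. \tag{3.11}$$
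So the flows commute. They all conserve the polynomials $\rho_k^2$ and the characteristic polynomial of $M_k(\lambda)$.

The semi-discrete SP equation is the flow with $\theta=1/(4\lambda)$. By (3.6) and (3.9), it has the Lax form
$$\dot L_k=V_{k+1}L_k-L_kV_k,\qquad V_k=\frac J{4\lambda}+\frac12u_kJ .$$
With $L_{k,j}=[L_k]_j$, $L_{k,1}=\gamma_{k+1}-\gamma_k$ and $L_{k,\nu p+1}=0$, this reads
$$\dot L_{k,j}=\tfrac14[J,L_{k,j+1}]+\tfrac12\bigl(u_{k+1}JL_{k,j}-L_{k,j}u_kJ\bigr)\quad(1\le j\le\nu p),\qquad \dot x_k=-\tfrac12|u_k|^2. \tag{3.12}$$
By (2.7) and a summation by parts, the last condition of (3.6) becomes the discrete zero-mean condition
$$\sum_{k=0}^{K-1}\Bigl((x_{k+1}-x_k)(u_{k+1}+u_k)-\tfrac12[L_{k,2},J]\Bigr)=0. \tag{3.13}$$
This expresses the $u_k$ polynomially in the $L_{k,j}$, so solutions of (3.12), (3.13) are unique.

For the scalar equation (1.1) we have $\nu=1$ and $L_k=E_k^{[p]}$ initially. Writing $L_{k,j}=(\xi_{k,j}+\eta_{k,j}e_1J)J^j$ and treating $u_k$ as a real number, we obtain for $1\le j\le p$
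$$\begin{aligned}
\dot\xi_{k,j}&=-\tfrac12\bigl(u_{k+1}-(-1)^ju_k\bigr)\eta_{k,j},\\
\dot\eta_{k,j}&=\tfrac12\bigl(u_{k+1}-(-1)^ju_k\bigr)\xi_{k,j}-\tfrac12\eta_{k,j+1},
\end{aligned} \tag{3.14}$$
where $\xi_{k,1}=x_{k+1}-x_k$, $\eta_{k,1}=u_{k+1}-u_k$ and $\eta_{k,p+1}=0$. For $p=1$ this is the semi-discrete equation of [6], whose mesh interval is $\delta_k=\xi_{k,1}/2$. Multiplying $p$ consecutive Lax matrices of degree one shows that the determinant solutions of [6], read at every $p$-th point, also solve (3.14).

It remains to estimate the error. By (3.7), each pair $(N_k,\gamma_k)$ solves the same system (2.8) as the continuous solution at $y_k$. We apply the Proposition to $M_k$ and $\widetilde M_k=\widetilde E_{k+K-1}\cdots\widetilde E_k$ at $s=0$. Each $\widetilde E_k$ has size $\nu h$. So $\widetilde M_k$ is admissible, and being a scalar multiple of the exact monodromy matrix, it has the exact involution.

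By (3.5) and $|\widetilde E_k|\le e^{\nu h|\lambda|}$, we have $|L_k-\widetilde E_k|\le4\exp(3\nu^2h|\lambda|)$. Cauchy's inequality on $|\lambda|=j/(3\nu^2h)$ bounds the $j$-th coefficient of this difference by $4(\kappa h/j)^j$. The coefficients with $j\le p$ vanish by (3.4). Since $\kappa hr=\Lambda r/K\le1/(9K)$,
$$\|L_k-\widetilde E_k\|\le\frac92\left(\frac{\kappa hr}{p+1}\right)^{p+1}.$$
Now replace the $K$ factors one at a time. In each term the norms of the remaining factors have product at most $(1-\Lambda r)^{-1}\le\frac98$. Therefore
$$\|M_k-\widetilde M_k\|\le6\Lambda r\,(9pK)^{-p}.$$
Inserting this in (2.9), we arrive at the result of this section.

**Theorem 1.** *Let $n,p,K\ge1$, and let the initial curve satisfy (2.2). The semi-discrete SP equation (3.12), (3.13), with the initial state defined by (3.3), has a unique solution for all time. It belongs to the commuting family (3.11) and is solved by the factorization (3.8), (3.9). For all $k$ and all $s\ge0$,*
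$$|\gamma_k(s)-\gamma(y_k,s)|\le\frac{24\Lambda}{Xr}\,e^{2s/r}\left(\frac{h}{9pY}\right)^{p}. \tag{3.15}$$

For $p=1$ and any $n$, we have $L_k=1+\lambda v_k$ with $v_k=\gamma_{k+1}-\gamma_k$, and (3.12) is a lattice of the form given in [6, 9, 10]. Theorem 1 shows that it converges with order one for all data (2.2).

The order improves to two if the initial tangent $\gamma_y$ has bounded variation. In that case take $\widetilde E_k=(1-\frac12|v_k|^2\lambda^2)E_k$, which has size $2h$. Its coefficient of $\lambda^2$ is $\frac12\iint_{y'<y''}[\gamma_y(y''),\gamma_y(y')]$, taken over the cell. This is at most $h^2/2$ times the oscillation of $\gamma_y$ on the cell. Summing over the cells gives $\|M_k-\widetilde M_k\|=O(h^2)$, and (2.9) applies.

## 4. Full-discretizations of arbitrary order and their convergence

To discretize time, we look for a member of the family $F_\theta$ which is close to $F_{\tau/(4\lambda)}$ and can be computed algebraically. Let
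$$P(z)=\sum_{j=0}^m\frac{(2m-j)!\,m!}{(2m)!\,j!\,(m-j)!}\,(2z)^j. \tag{4.1}$$
Then $P(z)/P(-z)=e^{2z}+O(z^{2m+1})$ is the diagonal Padé approximant. The polynomial $P$ is a reversed Bessel polynomial, and its zeros are simple and lie in the open left half-plane [25]. Its coefficient of $z^j$ lies between $0$ and $1/j!$, and its leading coefficient is $c=1/(2m-1)!!$.

Put $z=\tau/(4\lambda)$ with $0<\tau\le r$. Then $\|P(\pm z)-1\|\le e^{1/4}-1<0.29$, so we may define
$$\theta_\tau=f(z)=\frac12\log\frac{P(z)}{P(-z)},\qquad \omega=P(z)P(-z).$$
Here $\theta_\tau$ is a real series in odd negative powers of $\lambda$, and $\|\omega^{-1}\|\le2$.

The product $\omega\,(f'(z)-1)$ is a polynomial in $z$ of degree $2m$ which is $O(z^{2m})$. Comparing leading coefficients gives $f'(z)-1=(-1)^{m+1}c^2z^{2m}/\omega$. Integrating term by term, we find
$$\|\theta_\tau-z\|\le\frac{2\,(\tau/4r)^{2m+1}}{(2m-1)!!\,(2m+1)!!}. \tag{4.2}$$

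We define one time step $l\to l+1$ to be the map $F_{\theta_\tau}$. Since $N_k^2=1$, we have $P(zN_k)=\sqrt\omega\,\exp(\theta_\tau N_k)$. So (3.8) gives
$$W_k:=\sqrt\omega\,G_k=\Phi_k\,P(zN_k), \tag{4.3}$$
where $N_k$ is taken at level $l$. The first expression has no positive powers of $\lambda$, and the second has no powers below $\lambda^{-m}$. Hence $W_k$ is a polynomial of degree $m$ in $1/\lambda$. By (3.9), the step has the discrete Lax form
$$L_k^{l+1}W_k=W_{k+1}L_k^l. \tag{4.4}$$

The coefficient of $z^{m-1}$ in $P$ is $c\,m(m+1)/2$. Using $[\Phi_k]_1=\gamma_k^{l+1}-\gamma_k^l$ and $[N_k]_1=2u_k^lJ$ in (4.3), we obtain
$$\begin{aligned}
[W_k]_{-m}&=c\left(\frac\tau4\right)^mJ^m,\\
[W_k]_{1-m}&=c\left(\frac\tau4\right)^m\left\{\Bigl(x_k^{l+1}-x_k^l+\frac{2m(m+1)}\tau\Bigr)J+u_k^{l+1}-(-1)^mu_k^l\right\}J^m .
\end{aligned} \tag{4.5}$$

We next show that $W_k$ is determined by a linear system. Write $P(z)=\prod_{j=1}^m(1+\beta_j/\lambda)$. The $2m$ numbers $\pm\beta_j$ are distinct, and they lie in $|\lambda|<r$ because $\omega$ has no zeros in $|\lambda|\ge r$.

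Let $W$ be a polynomial of degree $m$ in $1/\lambda$. The function $WP(zN_k)^{-1}=WP(-zN_k)/\omega$ has at most simple poles at these points. At $\lambda=\pm\beta_j$ the factors $1-\beta_iN_k/\lambda$ with $i\ne j$ are invertible. So the poles are absent exactly when
$$W(\pm\beta_j)\bigl(1\mp N_k(\pm\beta_j)\bigr)=0,\qquad j=1,\dots,m. \tag{4.6}$$
By (4.3), $W_k$ satisfies these conditions.

Conversely, let $W$ satisfy (4.6) and have the same coefficient of $\lambda^{-m}$ as $W_k$. Then the rational function $WW_k^{-1}=WP(zN_k)^{-1}\Phi_k^{-1}$ is holomorphic in $|\lambda|<r$ and equals $1$ at $\lambda=0$. It is also holomorphic in $|\lambda|\ge r$, including infinity, since $W_k^{-1}$ has no positive powers. By Liouville's theorem $W=W_k$.

One time step therefore consists of the following operations.

1. Compute the spectral projections $\frac12(1\pm N_0)$ of $M_0$ at the $2m$ points $\pm\beta_j$, and transport them to the other $k$ by $N_{k+1}=L_kN_kL_k^{-1}$.
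2. Solve the linear system (4.6) for $W_k$, with $[W_k]_{-m}$ given by (4.5).
3. Read off $\gamma_k^{l+1}$ from (4.5) and $L_k^{l+1}$ from (4.4).

For fixed $n,p,m$, the number of matrix operations is proportional to $K$.

For $m=1$, (4.5) gives $W_k=(w_k+\tau/(4\lambda))J$ with the vector
$$w_k=J+\frac\tau4\Bigl((x_k^{l+1}-x_k^l)J+u_k^{l+1}+u_k^l\Bigr).$$
Condition (4.6) requires $1+w_k$ to be singular, so $|w_k|=1$. That is,
$$\Bigl(x_k^{l+1}-x_k^l+\frac4\tau\Bigr)^2+|u_k^{l+1}+u_k^l|^2=\frac{16}{\tau^2}. \tag{4.7}$$
For $n=p=1$, this equation and the conservation of $|\gamma_{k+1}-\gamma_k|$ are the full-discrete SP equation of [6]. The coordinate used there is $x/2$, and the parameter $b$ is $\tau/2$.

Finally we estimate the error. By (3.11), the result of $l$ steps is
$$(F_{\theta_\tau})^l=F_{l(\theta_\tau-z)}\circ F_{lz}.$$
The map $F_{lz}$ is the semi-discrete flow at time $l\tau$. By (3.10), the remaining map moves each point by at most $2l\|\theta_\tau-z\|/r$. Combining this with (4.2) and Theorem 1 proves the main result.

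**Theorem 2.** *Let $n,p,m,K\ge1$ and $0<\tau\le r$, and let the initial curve satisfy (2.2). The full-discrete SP equation (4.4)–(4.6), with the initial state defined by (3.3), has a unique solution for all $l\ge0$. Its time step commutes with all the flows $F_\theta$, and it conserves every $\rho_k^2$ and the characteristic polynomial of $M_k(\lambda)$. At $t=l\tau$, it differs from the semi-discrete solution by*
$$|\gamma_k^l-\gamma_k(t)|\le\frac t{r^2}\,\frac{(\tau/4r)^{2m}}{(2m-1)!!\,(2m+1)!!}, \tag{4.8}$$
*and from the solution of the continuous equation (2.1) by*
$$|\gamma_k^l-\gamma(y_k,t)|\le\frac{24\Lambda}{Xr}\,e^{2t/r}\left(\frac h{9pY}\right)^p+\frac t{r^2}\,\frac{(\tau/4r)^{2m}}{(2m-1)!!\,(2m+1)!!}. \tag{4.9}$$
*The constants $\Lambda$ and $r$ are those of (2.4) and depend only on $n$, $X$ and $Y$.*

## 5. Conclusions

We have extended the integrable discretizations of [6] to a family with arbitrary orders in space and time, for the SP equation and all its vector extensions (1.2). The periodic schemes are globally solvable and converge for every rectifiable initial curve satisfying (2.2). Neither the order nor the constants depend on the smoothness of the curve. The bound on the time step is independent of $h$, $p$ and $m$, so on a fixed mesh the error at the mesh points decays faster than exponentially as $p$ and $m$ increase. The lowest member of the family gives a convergence proof for the original scheme of [6] on a periodic domain.

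Some limitations remain. The estimates concern the mesh points, and they assume that the first $p$ iterated integrals of the initial curve are known on each cell. The constants in (2.4) have not been optimized, and we report no numerical computations. The a priori bound (3.5) uses the positivity of $|u|^2$, so the indefinite couplings allowed in [10, 11] are not covered. Decaying solutions on the whole line also require a separate analysis.
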